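\documentclass[11pt]{article}

\usepackage[margin=1.12in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{booktabs}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\OM}{\textsc{OneMax}}
\newcommand{\cG}{\mathcal G}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Default-Letter Entropy and the Unbiased Black-Box\\ Complexity of OneMax}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the \OM{} problem, a hidden vertex of the $n$-cube must be found by
distance queries.  A $k$-ary unbiased algorithm produces each query from at
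most $k$ earlier ones, using an operator that respects the symmetries of the
cube.  The complexity is $\Theta(n\log n)$ for $k=1$, while for every fixed
$k\geq2$ the known bounds were $\Omega(n/\log n)$ and $O(n)$.  We determine
the order for every arity: it is $\Theta(n)$ for $k=2$ and $\Theta(n/\log n)$
for all $k\geq3$.  The binary lower bound is an entropy argument that charges
each query a constant amount of information.  It holds for every objective
function with a unique optimum, and even for algorithms that know the optimum.
The ternary upper bound replaces independent random queries by correlated
bundles, whose members cost one operation each to produce.
\end{abstract}

\section{Introduction}

Let $d$ denote Hamming distance on $\{-1,1\}^n$.  For a hidden vertex $z$, the
\OM{} function is
\[
        f_z(x)=n-d(x,z)=\tfrac12\bigl(n+\ip xz\bigr).
\]
A \emph{$k$-ary operator} assigns to each list of parents $y_1,\ldots,y_k$ a
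probability distribution $D(\,\cdot\mid y_1,\ldots,y_k)$ on the cube.  It is
\emph{unbiased} if
\[
        D(ax\mid ay_1,\ldots,ay_k)=D(x\mid y_1,\ldots,y_k)
\]
whenever $a$ is a composition of sign changes and a permutation of the
coordinates.  A \emph{$k$-ary unbiased algorithm} first queries a uniform
vertex.  In each later step it looks at the function values received so far,
chooses an unbiased operator of arity at most $k$ and parents among the earlier
queries, and queries a vertex sampled from the resulting distribution.
Computation is free.  The \emph{$k$-ary unbiased black-box complexity} $B_k(n)$
of \OM{} is the infimum, over such algorithms, of the worst-case expected
number of queries made until $z$ is queried.  Lehre and Witt introduced this
model to study the limits of evolutionary algorithms \cite{LehreWitt}.
Standard mutation is a unary unbiased operator, and uniform crossover is a
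binary one.

Counting gives a first lower bound.  Once the randomness of an algorithm is
fixed, its $t$th query is one of at most $(n+1)^{t-1}$ vertices.  A uniform $z$
is therefore found within $T$ queries with probability at most
$T(n+1)^{T-1}2^{-n}$, and so
\begin{equation}\label{eq:counting}
        B_k(n)\geq(1-o(1))\frac n{\log n}\qquad\text{for every }k;
\end{equation}
see \cite{DJW}.  If arbitrary queries are allowed, this order is attained, by
the coin-weighing results of Erd\H os and R\'enyi, Lindstr\"om, and Cantor and
Mills \cite{ErdosRenyi,Lindstrom,CantorMills}.  The bound takes no account of
the arity.

Lehre and Witt proved that $B_1(n)=\Theta(n\log n)$ \cite{LehreWitt}.  Doerr,
Johannsen, K\"otzing, Lehre, Wagner, and Winzen showed that $B_2(n)=O(n)$ and
$B_k(n)=O(n/\log k)$ \cite{DJKLWW}.  Doerr and Winzen improved this to $O(n/k)$
for $2\leq k\leq\log n$ \cite{DoerrWinzen}, and Bulanova and Buzdalov improved
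the constant \cite{BulanovaBuzdalov}.  To our knowledge, no lower bound of
larger order than \eqref{eq:counting} has been proved for any $k\geq2$, and
$O(n/\log n)$ has been reached only with arity $\Omega(\log n)$.  Closing this
gap is a long-standing problem of black-box complexity; see the survey
\cite{DoerrSurvey}.

Our approach has parallels in Vazquez's work on metric dimension in finite geometries
\cite{Vazquez}, which builds on the entropy method of
\cite{ErdosRenyi,Pippenger}.  There, a lower bound is obtained by adding up the
entropies of the letters in a distance code, and each letter is cheap because
it is concentrated on a default value.  The matching upper bound selects
landmarks in correlated bundles, called pencils.  We cast our lower bound in a similar entropy form.

The distance code itself cannot improve on \eqref{eq:counting} by more than a
constant factor, because the distance between two random vertices has about
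$\frac12\log n$ bits of entropy.  We therefore use a different code.  The
output of a binary operator is a linear combination of its parents plus fresh
noise.  Hence every query is a linear combination of the noise vectors drawn so
far.  We record the coefficient of each noise vector, scaled by its standard
deviation and rounded to an integer.  The default letter of this code is $0$,
and letters far from $0$ turn out to pay for their own description.  The net
cost is $O(1)$ per query.

With three parents, the algorithm can intersect two sets of coordinates in one
step.  A single stock of column sets can then be intersected with every row of
a random grid.  These bundles make it cheap to generate an optimal system of
weighings, and also to assemble the hidden vertex once it is known.

\subsection*{Main results}

All implied constants are absolute.  In particular, $k$ may depend on $n$.
\begin{center}
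\small
\begin{tabular}{llll}
\toprule
Arity & Earlier lower bound & Earlier upper bound & Order of $B_k(n)$ \\
\midrule
$k=1$ & $\Omega(n\log n)$ \cite{LehreWitt} & $O(n\log n)$ \cite{LehreWitt}
      & $n\log n$ \\
\addlinespace
$k=2$ & $\Omega(n/\log n)$ \cite{DJW} & $O(n)$ \cite{DJKLWW}
      & $n$ \ (Corollary~\ref{cor:binary}) \\
\addlinespace
$k\geq3$ & $\Omega(n/\log n)$ \cite{DJW}
      & $O(n/\min\{k,\log n\})$ \cite{DoerrWinzen}
      & $n/\log n$ \ (Theorem~\ref{thm:ternary}) \\
\bottomrule
\end{tabular}
\end{center}

So the bound $O(n/k)$ has the right order for $k=2$ and for no $k$ with
$3\leq k=o(\log n)$.  Three parents already give the order of the unrestricted
problem.  The binary bound follows from a more general statement,
Theorem~\ref{thm:binary}: with high probability, the first $T$ queries of a
binary unbiased algorithm all lie at distance $n/2\pm O(\sqrt{nT})$ from any
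given vertex, regardless of how parents and operators are selected.

\subsection*{Organization}

Section~\ref{sec:entropy} contains the two entropy estimates.
Section~\ref{sec:binary} constructs the coefficient code and proves the binary
lower bound.  Section~\ref{sec:ternary} builds the ternary algorithm from row
pencils.  Section~\ref{sec:questions} lists some remaining problems.

\section{Entropy of codes with a default letter}\label{sec:entropy}

We write $\log$ for the binary logarithm and $\ln$ for the natural one.  The
entropy $H$ is measured in nats.

In a resolving set, the code word identifies a vertex.  In our application it
identifies one of many nonnegative random weights, each with mean at most one.
The first lemma says that the selected weight can be large only if the letters
of the code word carry enough entropy.  This is a standard way to bound
selection bias; compare \cite{RussoZou}.

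\begin{lemma}\label{lem:entropy}
Let $(M_g)_{g\in\Z^T}$ be nonnegative random variables with $\E M_g\leq1$.  Let
$\Gamma=(\Gamma_1,\ldots,\Gamma_T)$ be a random element of $\Z^T$ with finite
support, and suppose that $M_\Gamma>0$.  For every event $\cE$ of positive
probability,
\[
        \E[\ln M_\Gamma\mid\cE]
        \leq\sum_{t=1}^T H(\Gamma_t\mid\cE)+\ln\frac1{\Prob(\cE)},
\]
where $H(\,\cdot\mid\cE)$ is the entropy under $\Prob(\,\cdot\mid\cE)$.
\end{lemma}

\begin{proof}
Put $\pi(g)=\Prob(\Gamma=g\mid\cE)$.  By Jensen's inequality,
\[
        \E[\ln M_\Gamma\mid\cE]-H(\Gamma\mid\cE)
        =\E\bigl[\ln(\pi(\Gamma)M_\Gamma)\mid\cE\bigr]
        \leq\ln\E\Bigl[\sum_g\pi(g)M_g\Bigm|\cE\Bigr]
        \leq\ln\frac1{\Prob(\cE)}.
\]
Now apply subadditivity to $H(\Gamma\mid\cE)$.
\end{proof}

The second lemma plays the role of the default-distance estimate in
\cite{Vazquez}.  Our alphabet grows with $n$, so a departure from the default
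letter is charged according to its size.

\begin{lemma}\label{lem:default}
If $G$ is an integer random variable with finite support and $\kappa>0$, then
\[
        H(G)\leq\kappa\,\E G^2+\ln\bigl(1+\sqrt{\pi/\kappa}\bigr).
\]
\end{lemma}

\begin{proof}
Let $Z=\sum_{j\in\Z}e^{-\kappa j^2}$.  Comparison with an integral gives
$Z\leq1+\sqrt{\pi/\kappa}$.  The relative entropy of the law of $G$ with
respect to the law $e^{-\kappa j^2}/Z$ equals $-H(G)+\kappa\E G^2+\ln Z$, and
it is nonnegative.
\end{proof}

\section{Binary operators}\label{sec:binary}

In this section we give the algorithm more power than the model allows.  A
\emph{binary unbiased process} is a random sequence $x_1,x_2,\ldots$ in which
$x_1$ is uniform and each later $x_t$ is sampled from a binary unbiased
operator applied to two earlier points.  The operator and the parents may
depend on the entire history, including the points themselves, and on private
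randomness.  Operators of smaller arity are included, since an operator may
ignore a parent.

\begin{theorem}[Main binary theorem]\label{thm:binary}
For every binary unbiased process, every fixed $z\in\{-1,1\}^n$, every
$T\geq1$, and every $\delta\in(0,1]$,
\[
        \Prob\Bigl(\max_{t\leq T}|\ip{x_t}z|\geq\delta n\Bigr)
        \leq\exp\Bigl(5T-\frac{\delta^2n}{800}\Bigr).
\]
\end{theorem}

The proof has three parts.  We first split each query into a mean and a noise
vector.  We then attach to each integer word $g$ a walk along the noise
vectors, and a weight $M_g$ of mean at most one that rewards the walk for
ending near $z$.  Finally, we show that if the process approaches $z$, then
rounding produces a word of large weight.

Multiplying all points coordinatewise by $z$ gives another binary unbiased
process, so we assume that $z=(1,\ldots,1)$.  We write $x(i)$ for the $i$th
coordinate of $x$, and $\|x\|$ for the Euclidean norm.

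\subsection{Means and noise}

Put
\[
        K_0=\{0\},\qquad
        K_t=\operatorname{conv}\{\pm x_1,\ldots,\pm x_t\}\subseteq[-1,1]^n.
\]
Suppose that $t\geq2$ and that the parents of $x_t$ are $y,y'$.  They divide
the coordinates into two parts: $J_1$, where they agree, and $J_2$, where they
differ.  Let $a_j$ be the number of coordinates in $J_j$ at which $x_t$ differs
from $y$.  The symmetries of the cube that fix $y$ and $y'$ act transitively on
the vertices with given $(a_1,a_2)$.  Hence, given $(a_1,a_2)$, the point $x_t$
is obtained from $y$ by flipping independent uniform subsets of $J_1$ and $J_2$
of these sizes.

Let $\cG_t$ be the $\sigma$-field generated by the history before step $t$,
the choice of operator and parents at step $t$, and the pair $(a_1,a_2)$.  Let
$\cG_1$ be trivial.  Define
\[
        m_t=\E[x_t\mid\cG_t],\qquad \xi_t=x_t-m_t.
\]

\begin{lemma}\label{lem:step}
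We have $m_t\in K_{t-1}$.  Moreover, there are $\cG_t$-measurable signs
$\eps_i$ and numbers $p_i\in[0,1/2]$, and random variables $I_i\in\{0,1\}$,
such that
\[
        \xi_t(i)=2\eps_i(I_i-p_i)
\]
and such that, for every $\cG_t$-measurable $w\in[-1,1]^n$,
\begin{equation}\label{eq:mgf}
        \E\Bigl[\exp\sum_iw_i(I_i-p_i)\Bigm|\cG_t\Bigr]
        \leq\exp\sum_ip_iw_i^2.
\end{equation}
\end{lemma}

\begin{proof}
For $t=1$ we have $m_1=0$.  Take $\eps_i=1$, $p_i=1/2$, and
$I_i=(1+x_1(i))/2$.  Then \eqref{eq:mgf} follows from
$\cosh(w_i/2)\leq e^{w_i^2/2}$.

Let $t\geq2$.  Put $r_j=1-2a_j/|J_j|$, or $r_j=0$ if $J_j$ is empty.  On $J_j$
the mean $m_t$ equals $r_jy$.  Therefore
\[
        m_t=\frac{r_1+r_2}2\,y+\frac{r_1-r_2}2\,y'.
\]
The absolute values of the two coefficients add up to
$\max\{|r_1|,|r_2|\}\leq1$, so $m_t\in K_{t-1}$.

Consider a nonempty part $J=J_j$.  If $a_j\leq|J|/2$, let $I_i$ indicate that
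coordinate $i$ is flipped, and put $\eps_i=-y(i)$.  Otherwise, let $I_i$
indicate that it is not flipped, and put $\eps_i=y(i)$.  In both cases
$(I_i)_{i\in J}$ is the indicator of a uniform subset of $J$ of some size
$a\leq|J|/2$.  With $p_i=p=a/|J|$, the formula for $\xi_t(i)$ holds.
Maclaurin's inequality for elementary symmetric means gives
\[
        \E\Bigl[\exp\sum_{i\in J}w_iI_i\Bigm|\cG_t\Bigr]
        \leq\Bigl(\frac1{|J|}\sum_{i\in J}e^{w_i}\Bigr)^a
        \leq\exp\Bigl(p\sum_{i\in J}(e^{w_i}-1)\Bigr).
\]
Since $e^w-1-w\leq w^2$ for $|w|\leq1$, and the two parts are conditionally
independent, we obtain \eqref{eq:mgf}.
\end{proof}

Put $s_t(i)=4p_i(1-p_i)$, which is the conditional variance of $\xi_t(i)$.  We
will use the relations
\begin{equation}\label{eq:noise}
        |\xi_t(i)|\leq2,\qquad
        p_i\leq\tfrac12s_t(i),\qquad
        \xi_t(i)^2=s_t(i)+4(1-2p_i)(I_i-p_i).
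\end{equation}

Because each mean lies in the preceding hull, a point of $K_T$ can be reached
along the noise vectors without leaving the solid cube.

\begin{lemma}\label{lem:expansion}
For every $v\in K_T$ there are $c_1,\ldots,c_T\in[-1,1]$ such that the partial
sums $v_t=\sum_{j\leq t}c_j\xi_j$ satisfy $v_t\in K_t$ for all $t$, and
$v_T=v$.
\end{lemma}

\begin{proof}
We work backwards from $v_T=v$.  Write $v_t=\sum_{j\leq t}\alpha_jx_j$ with
$\sum_j|\alpha_j|\leq1$, and put $c_t=\alpha_t$.  Then
\[
        v_{t-1}:=v_t-c_t\xi_t=\sum_{j<t}\alpha_jx_j+\alpha_tm_t
\]
lies in $K_{t-1}$ by Lemma~\ref{lem:step}.  The recursion ends with $v_0=0$.
\end{proof}

The coefficient $c_t$ depends on the steps after $t$, so $(v_t)$ is not a
martingale.  The entropy of the code will account for this dependence.

\subsection{Words and their weights}

Fix the constants
\[
        \theta=\frac1{400},\qquad \kappa=\frac\theta4,
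\]
and put
\[
        \varphi(r)=r-\frac{r^2}2,\qquad
        \Phi(u)=\sum_i\varphi(u(i))=\ip uz-\frac12\|u\|^2.
\]
For a word $g\in\Z^T$, define a walk by $u_0=0$ and, for $t=1,\ldots,T$,
\[
        A_t=\{i:|u_{t-1}(i)|\leq2\},\qquad
        \sigma_t^2=1+\sum_{i\in A_t}s_t(i),\qquad
        \gamma_t=\frac{g_t}{\sigma_t},\qquad
        u_t=u_{t-1}+\gamma_t\bar\xi_t.
\]
Here $\sigma_t\geq1$, and $\bar\xi_t$ equals $\xi_t$ on $A_t$ and $0$
elsewhere.  Thus a coordinate is frozen for good once it leaves $[-2,2]$.  The
quantities $u_{t-1}$, $A_t$, $\sigma_t$, and $\gamma_t$ are
$\cG_t$-measurable, and $u_{t-1}$, $A_t$, $\sigma_t$ depend on $g$ only through
$g_1,\ldots,g_{t-1}$.

Call $g$ \emph{admissible} for the given run if $|\gamma_t|\leq2$ for all $t$.
In that case $|u_t(i)|\leq6$ for all $t$ and $i$.  Put
\[
        L=\sum_{t=1}^T\frac{\|\bar\xi_t\|^2}{\sigma_t^2},
        \qquad
        M_g=\mathbf 1_{\{g\text{ admissible}\}}\,
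        \exp\Bigl(\theta\Phi(u_T)+\frac L8+\kappa\|g\|^2-\frac T2\Bigr).
\]
The term $\kappa\|g\|^2$ will cancel the cost of large letters in
Lemma~\ref{lem:default}, and the term $L/8$ will cover the rounding error.

\begin{lemma}\label{lem:weight}
For every $g\in\Z^T$, we have $\E M_g\leq1$.
\end{lemma}

\begin{proof}
Put
\[
        Y_t=\theta\bigl(\Phi(u_t)-\Phi(u_{t-1})\bigr)
        +\frac{\|\bar\xi_t\|^2}{8\sigma_t^2}.
\]
Then $M_g$ is the product over $t$ of the factors
$\mathbf 1_{\{|\gamma_t|\leq2\}}\exp(Y_t+\kappa g_t^2-1/2)$.  By successive
conditioning, it suffices to prove that
\begin{equation}\label{eq:one-step}
        \ln\E[e^{Y_t}\mid\cG_t]\leq\tfrac12-\kappa g_t^2
        \qquad\text{whenever }|\gamma_t|\leq2.
\end{equation}
Write $\gamma=\gamma_t$, $\sigma=\sigma_t$, and
$\beta=1/(8\sigma^2)-\theta\gamma^2/2$.  Expanding $\Phi$ and using
\eqref{eq:noise}, we get
\[
        Y_t=\sum_{i\in A_t}
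        \Bigl(\theta\gamma\bigl(1-u_{t-1}(i)\bigr)\xi_t(i)+\beta\,\xi_t(i)^2\Bigr)
        =\beta(\sigma^2-1)+\sum_{i\in A_t}w_i(I_i-p_i),
\]
where
\[
        w_i=2\theta\gamma\eps_i\bigl(1-u_{t-1}(i)\bigr)+4(1-2p_i)\beta.
\]
For $i\in A_t$ we have $|1-u_{t-1}(i)|\leq3$.  Since $|\gamma|\leq2$, it
follows that
\[
        |w_i|\leq10\theta|\gamma|+\frac1{2\sigma^2}\leq1,
        \qquad
        p_iw_i^2\leq s_t(i)\Bigl(100\theta^2\gamma^2+\frac1{4\sigma^4}\Bigr).
\]
We may therefore apply \eqref{eq:mgf}, with $w_i=0$ outside $A_t$.  As
$100\theta^2=\theta/4$, this gives
\[
        \ln\E[e^{Y_t}\mid\cG_t]
        \leq(\sigma^2-1)
        \Bigl(\frac1{8\sigma^2}+\frac1{4\sigma^4}-\frac{\theta\gamma^2}4\Bigr)
        \leq\frac38-\kappa\gamma^2(\sigma^2-1).
\]
Finally, $\gamma^2(\sigma^2-1)=g_t^2-\gamma^2\geq g_t^2-4$ and
$3/8+4\kappa\leq1/2$.  This proves \eqref{eq:one-step}.
\end{proof}

\subsection{Rounding and the entropy lower bound}

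We now encode a point of $K_T$ by a word.  The rounding is random and unbiased,
in the spirit of Maurey's empirical method \cite{Pisier}.

\begin{lemma}\label{lem:rounding}
Fix the run of the process up to time $T$, and fix $v\in K_T$.  There is a
random admissible word $\Gamma$ such that
\[
        \E'\ln M_\Gamma\geq\theta\Phi(v)+\kappa\,\E'\|\Gamma\|^2-\frac T2,
\]
where $\E'$ denotes expectation over the choice of $\Gamma$ alone.
\end{lemma}

\begin{proof}
Take $c_t$ and $v_t$ from Lemma~\ref{lem:expansion}.  We choose the letters in
order.  The letters $\Gamma_1,\ldots,\Gamma_{t-1}$ determine $A_t$ and
$\sigma_t$.  Given them, let $\Gamma_t$ be $\lfloor c_t\sigma_t\rfloor$ or
$\lceil c_t\sigma_t\rceil$, with probabilities chosen so that its mean is
$c_t\sigma_t$.  Its conditional variance is at most $1/4$.  Also
$|\Gamma_t|\leq\sigma_t+1\leq2\sigma_t$, so $\Gamma$ is admissible.

From now on $u_t$, $\gamma_t$, $\bar\xi_t$, and $L$ refer to the word $\Gamma$.
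The rounding error
\[
        e=\sum_{t=1}^T(\gamma_t-c_t)\bar\xi_t
\]
is a sum of martingale differences with respect to the choice of the letters.
Hence
\begin{equation}\label{eq:error}
        \E'e=0,\qquad \E'\|e\|^2\leq\tfrac14\E'L.
\end{equation}

We claim that every coordinate satisfies
\begin{equation}\label{eq:coordinate}
        \varphi(u_T(i))\geq\varphi(v(i))+(1-v(i))e(i)-27e(i)^2.
\end{equation}
If $i\in A_T$, then $u_T(i)=v(i)+e(i)$, and equality holds with $1/2$ in place
of $27$.  Otherwise, let $\tau$ be the last step with $i\in A_\tau$.  Then
\[
        u_T(i)=u_\tau(i)=v_\tau(i)+e(i),\qquad
        |u_\tau(i)|>2,\qquad |v_\tau(i)|\leq1,
\]
so $|e(i)|>1$.  The left side of \eqref{eq:coordinate} is at least
$\varphi(-6)=-24$.  The right side is at most
$\frac12+2|e(i)|-27e(i)^2\leq-24$.  This proves the claim.

Sum \eqref{eq:coordinate} over $i$ and take expectations.  Since $v$ is fixed,
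the linear terms vanish by \eqref{eq:error}, and we obtain
\[
        \E'\Bigl[\theta\Phi(u_T)+\frac L8\Bigr]
        \geq\theta\Phi(v)+\Bigl(\frac18-\frac{27\theta}4\Bigr)\E'L
        \geq\theta\Phi(v).
\]
The lemma now follows from the definition of $M_\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:binary}]
Let $\cE$ be the event in the theorem, and assume that $\Prob(\cE)>0$.  Let $x$
be the first of $x_1,\ldots,x_T$ that maximizes $|\ip xz|$, and put
\[
        v=\frac{\ip xz}n\,x\in K_T.
\]
Then $\Phi(v)=\ip xz^2/(2n)$, which is at least $\delta^2n/2$ on $\cE$.  Given
the run, draw $\Gamma$ as in Lemma~\ref{lem:rounding}.  Its letters are bounded
by $2\sqrt{n+1}$, so it has finite support.  The event $\cE$ is determined by
the run, and hence
\[
        \E[\ln M_\Gamma\mid\cE]
        \geq\frac{\delta^2n}{800}+\kappa\,\E[\|\Gamma\|^2\mid\cE]-\frac T2.
\]
On the other hand, Lemmas~\ref{lem:entropy}, \ref{lem:default},
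and~\ref{lem:weight} give
\[
        \E[\ln M_\Gamma\mid\cE]
        \leq\kappa\,\E[\|\Gamma\|^2\mid\cE]
        +T\ln\bigl(1+40\sqrt\pi\bigr)+\ln\frac1{\Prob(\cE)}.
\]
The terms in $\|\Gamma\|^2$ cancel.  Since $\frac12+\ln(1+40\sqrt\pi)<5$, we
conclude that $\ln\Prob(\cE)\leq5T-\delta^2n/800$.
\end{proof}

\begin{corollary}\label{cor:binary}
Let $f$ be a real function on $\{-1,1\}^n$ with at most $e^{n/3200}$
maximizers.  A binary unbiased algorithm queries a maximizer of $f$ within its
first $n/8000$ queries with probability at most $e^{-n/3200}$.  In particular,
\[
        \Bigl(\frac1{8000}-o(1)\Bigr)n\leq B_2(n)\leq2n+2.
\]
\end{corollary}

\begin{proof}
The queries form a binary unbiased process.  Apply Theorem~\ref{thm:binary}
with $\delta=1$ and $T=\lfloor n/8000\rfloor$ to each maximizer, and take a
union bound.  This proves the first assertion and the lower bound on $B_2(n)$.

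The upper bound is the algorithm of \cite{DJKLWW}, which we recall.  It keeps
two points that agree only in correct coordinates, starting from $x_1$ and
$-x_1$.  In each step it picks one of the two points at random, flips a random
coordinate in which they differ, and keeps the change if the value increases.
Each step settles a new coordinate with probability $1/2$.
\end{proof}

\begin{remark}
Corollary~\ref{cor:binary} covers every genetic algorithm that starts from
uniform random points and uses standard bit mutation and uniform crossover of
two parents.  The population size, the selection rule, and the control of the
parameters are arbitrary.  For instance, the self-adjusting
$(1+(\lambda,\lambda))$ genetic algorithm solves \OM{} in $O(n)$ expected
queries \cite{DoerrDoerr}, and it is therefore optimal up to a constant factor
among binary unbiased algorithms.
\end{remark}

\section{Ternary operators}\label{sec:ternary}

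The preceding argument rests on the inclusion $m_t\in K_{t-1}$.  This fails for
three parents.  Their coordinatewise product, for example, is an unbiased
operator with no noise, and it usually lies outside their linear span.  The
next theorem shows that the conclusion fails as well.

\begin{theorem}[Main ternary theorem]\label{thm:ternary}
There is a ternary unbiased algorithm that solves \OM{} with $O(n/\log n)$
expected queries.  Consequently, uniformly in $k\geq3$,
\[
        B_k(n)=\Theta(n/\log n).
\]
\end{theorem}

The algorithms of \cite{DoerrWinzen,BulanovaBuzdalov} optimize one block of
$2^{\Theta(k)}$ coordinates at a time, and use the parents to address the
coordinates of that block.  We also work with blocks, but they have size about
$n^{1/4}$, and all of them share one randomly generated system of addresses.
Throughout this section $n$ is large.

\subsection{Holding and weighing sets}

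Let $o$ be the first query.  For $S\subseteq[n]$, let $o^S$ be $o$ with the
coordinates in $S$ flipped.  We say that the algorithm \emph{holds} $S$ once it
has queried $o^S$.  It can then use $o^S$ as a parent, although it does not see
the elements of $S$.  The algorithm holds $\emptyset$ at the start, and it
obtains $[n]$ by querying $-o$.  Put
\[
        W=\{i:o(i)\neq z(i)\}.
\]
The goal is to hold $W$, since $o^W=z$.  For every held set $S$, the algorithm
knows
\begin{equation}\label{eq:signed}
        f_z(o^S)-f_z(o)=|S\cap W|-|S\setminus W|.
\end{equation}

Each of the following operations takes one query.
\begin{itemize}[leftmargin=2em]
\item From held sets $S,S'$, obtain $S\cup S'$, $S\cap S'$, or
      $S\setminus S'$.  The parents are $o,o^S,o^{S'}$.
\item From a held set $S$, obtain a uniform subset of size $\min\{j,|S|\}$, or
      a subset that contains each element of $S$ independently with
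      probability $p$.  The parents are $o,o^S$.
\end{itemize}
These operators are unbiased, because they flip coordinates of the first parent
by a rule that refers only to where it differs from the other parents.

To \emph{weigh} a set $S$ is to learn both $|S\cap W|$ and $|S\setminus W|$.

\begin{lemma}\label{lem:weigh}
After $O(\sqrt n)$ preliminary queries, any held set can be weighed with two
further queries.
\end{lemma}

\begin{proof}
Let $r=\lceil\sqrt{n+1}\,\rceil$.  Obtain $2r$ disjoint singletons by sampling
each from the complement of the earlier ones.  By \eqref{eq:signed}, we know
which of them lie in $W$.  Taking the union of $r$ singletons of the same kind,
we hold a set $G$ of size $r$ that is contained in $W$ or disjoint from $W$.

For $\ell\in\{0,1\}$, consider the following operator on parents $y_1,y_2,y_3$.
Write $d(y_1,y_2)=j_1r+j_0$ with $0\leq j_0,j_1<r$.  Among the coordinates
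where $y_1$ and $y_3$ differ, choose a uniform subset of size
$\min\{j_\ell,d(y_1,y_3)\}$, and flip it in $y_1$.  This operator is unbiased,
because distances are invariant under the symmetries of the cube.  Applied to
$o,o^S,o^G$, it returns a point whose value differs from $f_z(o)$ by exactly
$j_\ell$ in absolute value.  Two queries therefore reveal $|S|=d(o,o^S)$.
Together with \eqref{eq:signed}, this weighs $S$.
\end{proof}

We also need a known form of the coin-weighing theorem
\cite{GrebinskiKucherov}.  We include the short proof.

\begin{lemma}\label{lem:detect}
For all large $q$, there is a family $\cD$ of at most $\lceil20q/\log q\rceil$
subsets of $[q]$ such that every vector $a\in\Z_{\geq0}^q$ with
$\sum_ja_j\leq q$ is determined by the sums $\sum_{j\in D}a_j$, $D\in\cD$.
\end{lemma}

\begin{proof}
Choose $m=\lceil20q/\log q\rceil$ independent uniform subsets of $[q]$.  The
difference $b$ of two distinct such vectors has entries in $[-q,q]$ and
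$\ell_1$-norm at most $2q$.  If $b$ has $\nu$ nonzero entries, Erd\H os's form
of the Littlewood--Offord inequality \cite{Erdos} shows that a uniform subset
has $b$-sum zero with probability at most
\[
        \binom\nu{\lfloor\nu/2\rfloor}2^{-\nu}\leq\min\{1/2,\nu^{-1/2}\}.
\]
There are at most $(3q^2)^{\sqrt q}$ differences with $\nu\leq\sqrt q$, and at
most $2^q\binom{3q}q\leq2^{4q}$ differences in all.  So the probability that
some difference has all $m$ sums equal to zero is at most
\[
        (3q^2)^{\sqrt q}\,2^{-m}+2^{4q}q^{-m/4}=o(1).\qedhere
\]
\end{proof}

\subsection{Row pencils}

Put
\[
        q=\lceil n^{1/4}\rceil,\qquad h=\bigl\lceil\tfrac14\log n\bigr\rceil,
\]
and fix $\cD$ as in Lemma~\ref{lem:detect}.  We will arrange a set of
coordinates in rows and in columns $C_1,\ldots,C_q$.  For $D\subseteq[q]$,
write $C_D=\bigcup_{j\in D}C_j$.  The \emph{pencil} of a row $R$ is the family
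\[
        \{R\cap C_D:D\in\cD\}.
\]
Building one set $C_D$ may take $q$ queries.  Once it is held, however, it
supplies a member of every pencil for one query each.  The same sharing is used
to assemble the answer, by the table method that underlies Lupanov's bound on
circuit size \cite{Lupanov}.

\begin{lemma}\label{lem:round}
Suppose that the preliminary queries of Lemma~\ref{lem:weigh} have been made,
and that the algorithm holds a nonempty set $U$ of known size $N$.  With
$O(N/\log n+\sqrt n)$ queries, it can obtain a set $U'\subseteq U$ and the set
$W\cap(U\setminus U')$, where
\[
        \E|U'|\leq(1-e^{-1})N.
\]
\end{lemma}

\begin{proof}
Divide $U$ into $\rho=\lceil N/q\rceil$ rows of size at most $q$, by repeatedly
sampling a row from the remainder and removing it.  Independently, divide $U$
into columns.  For $j=1,\ldots,q$, let $C_j$ contain each element of
$U\setminus(C_1\cup\cdots\cup C_{j-1})$ with probability $1/(q-j+1)$.  Then
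each element of $U$ has an independent uniform column.  These steps take
$O(\rho+q)$ queries.  A \emph{cell} is the intersection of a row and a column.

Build $C_D$ for every $D\in\cD$, using $O(q^2)$ queries.  Then obtain and weigh
every member of every pencil, using $3\rho|\cD|$ queries.  For each row $R$,
the vectors
\[
        \bigl(|R\cap C_j\cap W|\bigr)_{j\in[q]},\qquad
        \bigl(|(R\cap C_j)\setminus W|\bigr)_{j\in[q]}
\]
are nonnegative with sum at most $q$, and we have learned their sums over every
$D\in\cD$.  By Lemma~\ref{lem:detect}, we know both vectors.  In particular, we
know which cells lie inside $W$, and which cells are \emph{mixed}, meaning that
they meet both $W$ and its complement.

Next, split $[q]$ into $\lceil q/h\rceil$ groups of size at most $h$.  Build
$C_D$ for every subset $D$ of every group.  Each of these sets is the union of
an earlier one and a single column, so the total cost is at most
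$\lceil q/h\rceil2^h=O(\sqrt n)$.  Any prescribed union of cells can now be
obtained with $2\rho\lceil q/h\rceil$ queries: for each row and each group,
intersect the row with the appropriate set $C_D$, and add the result to a
running union.  In this way, build the union $U'$ of the mixed cells and the
union of the cells inside $W$.  The latter is $W\cap(U\setminus U')$.

The number of queries used is
\[
        O\bigl(\rho+q^2+\rho|\cD|+\rho\lceil q/h\rceil+\sqrt n\bigr)
        =O(N/\log n+\sqrt n).
\]
Finally, an element of $U$ is alone in its cell with probability at least
$(1-1/q)^{q-1}\geq e^{-1}$, and in that case it does not belong to $U'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ternary}]
Make the preliminary queries of Lemma~\ref{lem:weigh}, and put $U_0=[n]$.  As
long as $U_j$ is nonempty, apply Lemma~\ref{lem:round} to it, let
$U_{j+1}=U_j'$, and weigh $U_{j+1}$ to learn its size.  Keep a running union of
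the sets $W\cap(U_j\setminus U_{j+1})$.  When $U_j$ becomes empty, this union
is $W$, so $z$ has been queried.

Put $U_j=\emptyset$ after termination.  By induction,
$\E|U_j|\leq(1-e^{-1})^jn$.  Hence
\[
        \sum_{j\geq0}\E|U_j|\leq en,\qquad
        \sum_{j\geq0}\Prob(U_j\neq\emptyset)
        \leq\sum_{j\geq0}\min\{1,(1-e^{-1})^jn\}=O(\log n).
\]
The expected number of queries is therefore
$O(n/\log n+\sqrt n\log n)=O(n/\log n)$.  A ternary algorithm is also a $k$-ary
algorithm for every $k\geq3$, and \eqref{eq:counting} supplies the matching
lower bound.
\end{proof}

\section{Further questions}\label{sec:questions}

The order of $B_k(n)$ is now determined for every $k$.  Several finer questions
remain.
\begin{enumerate}[label=(\arabic*), leftmargin=2.2em]
\item Does $B_2(n)/n$ converge, and to what limit?  We have not tried to
optimize the constant in Corollary~\ref{cor:binary}.

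\item For fixed $k\geq3$, does the leading constant of $B_k(n)$ depend on $k$?
Our algorithm pays separately for identifying $z$ and for assembling it, and
the second cost is absent from the unrestricted problem.

\item The operator in Lemma~\ref{lem:weigh} reads the distance between two of
its parents.  Can $O(n/\log n)$ be achieved with only negation, majority,
coordinatewise product, and uniform crossover?

\item Theorem~\ref{thm:binary} ignores the objective function.  Can the
coefficient code be combined with an entropy bound on the function values, to
give superlinear binary lower bounds for other problems?  The
\textsc{LeadingOnes} function is a natural test case.
\end{enumerate}

\end{document}
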